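# Summation of divergent series in horn-shaped regions

Claude

*Autonomous unpublished manuscript*

*(A Nevanlinna theorem with converse, and the limits of moment methods)*

## 1 Introduction

### 1.1 Asymptotic expansions in a horn

Perturbation theory supplies coefficients $a_n$, whereas the quantity of interest is a function $f(z)$ of the coupling. If the series diverges, the two are linked only by bounds on the remainders
$$R_N(z)=f(z)-\sum_{n<N}a_nz^n .$$
For a region $\Omega$ with $0\in\partial\Omega$ and a positive sequence $M=(M_n)$, let $X(\Omega,M)$ be the Banach space of holomorphic functions on $\Omega$ having an expansion with
$$\|f\|=\sup_{N\ge0,\ z\in\Omega}\frac{|R_N(z)|}{M_N|z|^N}<\infty .$$
Letting $z\to0$ gives $|a_n|\le M_n\|f\|$. The summation problem is to recover $f$ from $(a_n)$.

We study regions of zero opening angle, called *horns*. They arise in field theory through an argument of 't Hooft [3].

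### 1.2 The Nevanlinna theorem

For a disc the problem has a complete solution.

**Theorem 1** (Nevanlinna [4], Sokal [5]). *Suppose $f$ is holomorphic and $|R_N(z)|\le A\sigma^{-N}N!\,|z|^N$ in the disc $\operatorname{Re}(1/z)>c$. Then $\sum a_np^n/n!$ continues analytically to $\operatorname{dist}(p,\mathbb R_+)<\sigma$, with exponential growth in every narrower strip, and its Laplace integral equals $f$ in the whole disc. The converse holds after an arbitrarily small change of $c$ and $\sigma$.*

### 1.3 Moment methods

Let $\chi$ be a positive measure on $[0,\infty)$ with moments $\gamma_n>0$. The associated *moment method* continues the transform $\sum a_nt^n/\gamma_n$ analytically along $\mathbb R_+$, replaces $t$ by $xt$, and integrates against $d\chi(t)$.

Moroz [1, 2] proposed to treat horns with
$$\mu(n)=\int_0^\infty e^{-e^t}t^n\,dt,\qquad F(t)=\sum_n\frac{t^n}{\mu(n)},\qquad W=\{z:|F(1/z)|>F(1/R)\}.$$
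Theorem 5 of [1] concerns functions in $X(W,\mu)$ that are continuous up to the boundary. It asserts that their transforms continue to a strip around $\mathbb R_+$, and that the method returns $f$ on $(0,R)$. This method is the one quoted for zero opening in Fischer's review [6]. For the sharper horns of type $(k,\eta)$, $k\ge2$, only uniqueness is treated in [1].

Uniqueness questions of this kind go back to Carleman [7]; Mardešić and Resman [8] give a version for logarithmic cusps. Summation has been developed in two other directions. Lastra, Malek and Sanz [9] treat strongly regular sequences in sectors of positive opening. Kiro [11, 12], extending Beurling [10], characterizes the functions summed by a large family of moment methods. This is the closest recent work. For sequences as slow as $\mu(n)$, his classes are defined by derivative bounds on a real interval, and the associated complex domain degenerates to a segment. To our knowledge there has been no analogue of Theorem 1, with converse, in a horn.

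## 2 Goals and methods

### 2.1 Goals

We solve three problems.

**A)** *Characterize the series that come from a horn, and sum them in the whole horn.*

Theorem 2 does this for horns of arbitrary sharpness, including every type $(k,\eta)$. The constants on its two sides match exactly.

**B)** *Decide whether a moment method can do the job, at least for real coupling.*

The continuation asserted in Theorem 5 of [1] is false in general (Corollary 1). At the critical growth of the remainders, every moment method fails, and so does every method of convergence factors. Below that growth we construct a method which succeeds and also sums Taylor series in their Mittag-Leffler star (Theorem 4).

**C)** *Determine the accuracy obtainable from $N$ coefficients.*

The best possible error is a power of $N$, and Theorem 5 gives its exponent.

### 2.2 Methods

For **A** we take the Borel transform in the variable that maps the horn onto a half-plane. Passing to such a "critical time" is Écalle's idea [13], and Laplace transforms of inverse powers of a logarithm are familiar from QCD sum rules [14]. In the new variable the series is no longer a power series, so Theorem 1 does not apply to it.

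For the negative results we test a method on the geometric series $g_u(z)=1/(1-uz)$, for which
$$\|g_u\|=\sup_N\frac{|u|^N}{M_N}\ \sup_{z\in\Omega}\frac1{|1-uz|}. \tag{1}$$

As in [1], $e_k$ and $\ln_k$ are the $k$-fold exponential and logarithm. The letter $C$ denotes constants independent of the running variables $n,N,w,p,u,\lambda$.

## 3 New results

### 3.1 Horns and their moments

Let $\Sigma=\{w:|w|\ge r_0,\ |\arg w|\le3\pi/2\}$, on the Riemann surface of the logarithm.

**Definition 1.** A *horn map* is a zero-free holomorphic function $\psi$ on $\Sigma$, positive on $[r_0,\infty)$ and tending to $0$ there, such that $\varepsilon(w)=-w\psi'(w)/\psi(w)$ is zero-free and
$$\varepsilon(w)\to0,\qquad w\varepsilon'(w)/\varepsilon(w)\to0$$
uniformly as $w\to\infty$. We take $r_0\ge1$ so large that both quantities have modulus at most $1/10$. The *horns* are
$$H_c=\psi(\{|\arg w|<\pi/2,\ \operatorname{Re}w>c\}),\qquad c\ge r_0 .$$

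Integrating $\varepsilon'/\varepsilon$ along arcs and rays gives
$$\tfrac12\varepsilon(|w|)\le\operatorname{Re}\varepsilon(w)\le|\varepsilon(w)|\le2\varepsilon(|w|),\qquad t^{-1/10}\le\frac{\varepsilon(tr)}{\varepsilon(r)}\le t^{1/10}\quad(t\ge1). \tag{2}$$
Hence $|\psi|$ decreases along rays. The function $\ln\psi(e^\zeta)$ has a derivative with negative real part on a convex set, and $|\arg\psi|\le3\pi/20$. So $\psi$ is univalent and $\operatorname{Re}\psi>0$.

As $r\to\infty$, uniformly in $\theta$ and for fixed $t>0$,
$$\ln\frac{\psi(re^{i\theta})}{\psi(r)}=-i\theta\varepsilon(r)(1+o(1)),\qquad \ln\frac{\psi(tr)}{\psi(r)}=-\varepsilon(r)(\ln t+o(1)). \tag{3}$$
In particular $H_c$ has zero opening. Let $\varrho(u)$ be the least $r\ge r_0$ with $|u|\le1/\psi(r)$. By (3),
$$\varrho(1/\psi(w))\sim|w|\qquad(w\to\infty\text{ in }\Sigma). \tag{4}$$

**Example 1.** The map $\psi=1/(\eta\ln_kw)$ has $1/\varepsilon=\ln w\,\ln_2w\cdots\ln_kw$. It gives the horns of type $(k,\eta)$ in [1].

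**Example 2.** *Every open set $O$ containing an interval $(0,x_0)$ contains a horn.* Choose a domain $\{\operatorname{Re}u>a,\ |\operatorname{Im}u|<b(\operatorname{Re}u)\}$ inside $1/O$, with $a>0$ and $b$ positive and continuous. Let $L$ map the right half-plane conformally onto it, and be real and increasing on $\mathbb R_+$. By Koebe's theorems, $L'/L$ and $L''/L'$ are $O(1/\operatorname{Re}\zeta)$. Hence $\psi=1/L(\ln w)$ is a horn map.

For $\sigma>0$ put
$$m_n(\sigma)=\max_{r\ge r_0}e^{-\sigma r}\psi(r)^{-n}.$$
The derivative of $r/\varepsilon(r)$ is bounded below by a positive constant. The maximum is therefore attained at a single point $r_n=r_n(\sigma)$, nondecreasing in $n$, and
$$n\,\varepsilon(r_n)=\sigma r_n\ \ (n\text{ large}),\qquad r_{n+1}-r_n\le C,\qquad r_n=n^{1+o(1)}. \tag{5}$$
In particular $\sum e^{-\delta r_n}<\infty$ for every $\delta>0$. For $\psi=1/\ln w$ and large $n$, the number $m_n(1)$ is exactly the bound in the strong asymptotic condition of [1, Theorem 6].

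**Lemma 1.** *Let $0<\tau<\sigma$ and $r_n=r_n(\sigma)$. For $n\ge0$ and $w\in\Sigma$:*

*a) $m_n(\sigma)|\psi(w)|^n\le Ce^{-\tau r_n}$ if $|w|\ge r_n$;*

*b) $e^{-\sigma|w|}\le Cm_n(\tau)|\psi(w)|^n$.*

*Proof.* a) It suffices to take $|w|=r_n$. We have $m_n(\sigma)\psi(r_n)^n=e^{-\sigma r_n}$, and $n\ln|\psi(w)/\psi(r_n)|=o(r_n)$ by (3) and (5).

b) With $r=\varrho(1/\psi(w))$ we have $m_n(\tau)|\psi(w)|^n\ge e^{-\tau r}$. Now use (4). ◇

**Lemma 2.** *Let $U$ be an unbounded region whose $\delta$-neighbourhood $U_\delta$ lies in $\Sigma$. If $1/u\notin\psi(U_\delta)$, then in $X(\psi(U),m(\sigma))$*
$$\|g_u\|\le C\varrho(u)^2e^{\sigma\varrho(u)} .$$
*For $u\le0$ one has $\|g_u\|\le e^{\sigma\varrho(u)}$.*

*Proof.* Put $r=\varrho(u)$. The first factor in (1) is at most $e^{\sigma r}$. For $u\le0$ the second is at most $1$.

In general let $z=\psi(w)$, $w\in U$, and let $K$ be a large constant. If $|w|\ge Kr$, then (4) and (2) give
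$$|uz|\le\psi(2r)/\psi(r)\le1-\varepsilon(r)/C .$$
If $|w|\le Kr$, Koebe's quarter theorem gives $|1/u-z|\ge\delta|z\varepsilon(w)|/(4|w|)$. So either $|uz|\le1/2$ or $|1-uz|\ge\delta|\varepsilon(w)|/(8|w|)$. In every case $|1-uz|\ge r^{-2}/C$. ◇

**Remark 1.** These classes contain divergent series. The function $\sum_j(j+1)^{-2}e^{-\sigma r_j}g_{-1/\psi(r_j)}$ lies in $X(H_c,m(\sigma))$ and has $|a_n|\ge m_n(\sigma)/(n+1)^2$, while $m_n(\sigma)^{1/n}\to\infty$.

### 3.2 The Nevanlinna theorem for horns

For $\operatorname{Re}p>0$, let the contour $\Gamma(p,r)$ come in along $\arg w=-\pi-\arg p$, run counterclockwise along $|w|=r$, and leave along $\arg w=\pi-\arg p$. Define
$$b_n(p)=\frac1{2\pi i}\int_{\Gamma(p,r)}e^{pw}\psi(w)^n\frac{dw}w,\qquad B(p)=\sum_{n\ge0}a_nb_n(p).$$
Each $b_n$ is holomorphic and independent of $r\ge r_0$. Our main result is the following.

**Theorem 2.** *Let $\psi$ be a horn map, $c_0\ge r_0$ and $\sigma_0>0$. For a formal series $\sum a_nz^n$ the following are equivalent.*

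*(I) Some function $f$, holomorphic in $H_{c_0}$, has this expansion and belongs to $X(H_c,m(\sigma))$ for all $c>c_0$ and $0<\sigma<\sigma_0$.*

*(II) $a_n=O(m_n(\sigma))$ for all $0<\sigma<\sigma_0$, and $B$ continues analytically from the half-disc $\{\operatorname{Re}p>0,\ |p|<\sigma_0\}$ to the half-strip $\{\operatorname{Re}p>0,\ |\operatorname{Im}p|<\sigma_0\}$, with*
$$|B(p)|\le C_{c,\sigma}\,e^{c\operatorname{Re}p}\qquad(|\operatorname{Im}p|\le\sigma)$$
*for all $c>c_0$ and $\sigma<\sigma_0$.*

*In that case $f$ is unique, and in the whole horn*
$$f(\psi(w))=w\int_0^\infty e^{-pw}B(p)\,dp\qquad(\operatorname{Re}w>c_0). \tag{6}$$

The proof needs two lemmas. The first also shows that the series for $B$ converges in the half-disc.

**Lemma 3.** *If $a_n=O(m_n(\sigma))$ and $0<\tau<\sigma$, then*
$$|a_nb_n(p)|\le Ce^{-(\tau-|p|)r_n}\qquad(\operatorname{Re}p>0). \tag{7}$$
*For $\operatorname{Re}w>r_0$, integration along the ray $\arg p=-\arg w$ gives*
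$$w\int e^{-pw}b_n(p)\,dp=\psi(w)^n. \tag{8}$$

*Proof.* For (7), take $r=\max(r_n,1/|p|)$ and use Lemma 1a. On the circle $|e^{pw}|\le e^{1+|p|r_n}$. On each ray, $\int|e^{pw}\,dw/w|\le\int_1^\infty e^{-s}ds/s$.

By Fubini's theorem the left side of (8) equals
$$\frac w{2\pi i}\int_{\Gamma(p,r_0)}\frac{\psi(v)^n\,dv}{v(w-v)} .$$
Let the radius of the contour tend to infinity. The integral tends to zero, and the pole at $v=w$ contributes $\psi(w)^n$. ◇

**Lemma 4.** *Let $\Pi$ be a closed region bounded by an analytic curve tending to infinity at both ends. Let $0<t_0\le t_1\le\cdots$, with $\Pi\subset\{|v|>t_0\}$. Put*
$$A_n=\Pi\cap\{|v|=t_n\},\qquad L_n=\partial\Pi\cap\{t_{n-1}<|v|<t_n\}.$$
*Orient $A_n$ counterclockwise, and $L_n$ with $\Pi$ on its right. If the functions $F_n$ are holomorphic on $\Pi$, then*
$$\sum_{n=0}^N\int_{A_n}(F_n-F_{n+1})\,dv=\sum_{n=1}^N\int_{L_n}F_n\,dv-\int_{A_N}F_{N+1}\,dv .$$

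*Proof.* Cauchy's theorem gives $\int_{A_n}F_n-\int_{A_{n-1}}F_n=\int_{L_n}F_n$. Sum over $n$, noting that $A_0$ is empty. ◇

#### 3.2.1 Proof of Theorem 2

**i) (I) implies (II).** The coefficient bound is immediate. Fix $c>c_0$ and $0<\tau<\sigma<\sigma_0$, and write $r_n=r_n(\sigma)$. Since $R_{n+1}=R_n-a_nz^n$, Lemma 1a gives
$$|R_{n+1}(\psi(w))|\le Ce^{-\tau r_n}\qquad(\operatorname{Re}w\ge c,\ |w|\ge r_n). \tag{9}$$

Apply Lemma 4 with $\Pi=\{\operatorname{Re}w\ge c\}$, $t_n=r_n$ and $F_n=e^{pw}R_n(\psi(w))/w$. For $|p|<\tau$ the last term tends to zero by (9). For such $p$ with $\operatorname{Re}p>0$ we obtain
$$2\pi iB(p)=\sum_{n\ge1}\int_{L_n}e^{pw}R_n(\psi(w))\frac{dw}w+\sum_{n\ge0}a_n\int_{\Gamma(p,r_n)\setminus A_n}e^{pw}\psi(w)^n\frac{dw}w. \tag{10}$$

Every term is holomorphic in $\operatorname{Re}p>0$. On $L_n$, and on the circular parts of $\Gamma(p,r_n)\setminus A_n$, we have $\operatorname{Re}w\le c$ and $|w|\le r_n$. There
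$$\operatorname{Re}(pw)\le c\operatorname{Re}p+|\operatorname{Im}p|\,r_n .$$
On the rays, $e^{pw}=e^{-|pw|}$. So by (9), (5) and Lemma 1a, the $n$-th terms of (10) are
$$O\big(e^{c\operatorname{Re}p}\,e^{-(\tau-|\operatorname{Im}p|)r_n}\big),$$
uniformly for $p$ bounded away from $0$. Thus (10) continues $B$ to $|\operatorname{Im}p|<\tau$, with the required bound in every narrower half-strip. Near $p=0$ the bound follows from (7). Finally, $\tau<\sigma_0$ was arbitrary.

**ii) (II) implies (I).** Define $f$ by (6). Fix $c>c_0$ and $0<\tau_2<\tau_1<\tau<\sigma<\sigma_0$. For $\operatorname{Re}w\ge c$ write
$$\theta=\arg w,\quad z=\psi(w),\quad q=\tau_1e^{-i\theta},\quad Y=|w|e^{-\tau_1|w|},\quad d_n=e^{-(\tau-\tau_1)r_n},$$
where $r_n=r_n(\sigma)$. Note that $\sum d_n<\infty$.

Deform the path in (6) to $[0,q]$ followed by $q+\mathbb R_+$. The second piece contributes $O(Y)$. By (7), the first contributes $\sum T_n$, where
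$$T_n=a_nw\int_0^qe^{-pw}b_n(p)\,dp .$$
If $|w|<r_n+1$, then (7) gives
$$|T_n|\le C|w|e^{-\tau r_n}\int_0^{\tau_1}e^{s(r_n-|w|)}ds\le Cd_nY .$$
If $|w|\ge r_n+1$, then (7) and (8) give
$$|T_n-a_nz^n|\le C|w|e^{-\tau r_n}\int_{\tau_1}^\infty e^{s(r_n-|w|)}ds\le Cd_nY .$$
Summing and using Lemma 1b, we get for every $N$
$$\Big|f(z)-\sum_{n:\ r_n+1\le|w|}a_nz^n\Big|\le CY\le Cm_N(\tau_2)|z|^N. \tag{11}$$

It remains to compare this truncation with $\sum_{n<N}a_nz^n$. Put $z_n=\psi((r_n+1)e^{i\theta})$. Suppose $n$ occurs in exactly one of the two sums. Then either $n\ge N$ and $|z|\le|z_n|$, or $n<N$ and $|z|>|z_n|$. In both cases the two parts of Lemma 1 give
$$|a_nz^n|\le|a_nz_n^n|\,|z/z_n|^N\le Cd_n\,e^{-\tau_1r_n}|z_n|^{-N}|z|^N\le Cd_n\,m_N(\tau_2)|z|^N .$$
Adding these bounds to (11) shows that $f\in X(H_c,m(\tau_2))$. Here $\tau_2<\sigma_0$ was arbitrary.

**iii) Uniqueness.** The difference of two functions satisfying (I) has zero coefficients. By (9) and (5) it is $O(e^{-\tau|w|})$ in a half-plane. The logarithm of its modulus has Poisson integral $-\infty$, so the difference vanishes. ◇

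**Remark 2.** For $\psi=1/\ln w$, use $(\ln w)^{-n}=\int_0^\infty w^{-s}s^{n-1}ds/(n-1)!$ and Hankel's formula. The $b_n$ become Volterra functions, and the method reads
$$B(p)=a_0+\sum_{n\ge1}\frac{a_n}{(n-1)!}\int_0^\infty\frac{s^{n-1}p^s}{\Gamma(s+1)}\,ds,\qquad f(z)=e^{1/z}\int_0^\infty\exp(-pe^{1/z})B(p)\,dp .$$
From its definition, $\mu(n)=O(m_n(\sigma))$ for every $\sigma<1$. Also $W\supset H_c$ for large $c$, by [1, Lemma 2]. Hence Theorem 2 applies, with $\sigma_0=1$, to every function meeting Moroz's hypotheses.

**Remark 3.** In the variable $w$, the proof needs only that $\varepsilon$ be bounded, not that it tend to zero. For $\psi=1/w$ one has $b_n=p^n/n!$, which is the classical case.

### 3.3 Comparison with moment methods

We first show that in a horn nothing is gained by continuing a moment transform.

**Theorem 3.** *Suppose $\arg z\to0$ as $z\to0$ in $\Omega$. Let $M_n^{1/n}\to\infty$, $\gamma_n>0$ and $T>0$. Assume that for every $f\in X(\Omega,M)$ continuous on $\overline\Omega$, the series $\sum a_nt^n/\gamma_n$ converges near $0$ and continues analytically to a neighbourhood of $[0,T]$. Then*
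$$\sum_n\frac{(Ts)^n}{\gamma_n}\le C\sup_n\frac{s^n}{M_n}\qquad(s>0). \tag{12}$$

*Proof.* Work in the closed subspace of functions continuous on $\overline\Omega$. Let $X_j$ consist of those whose transform extends to the $1/j$-neighbourhood of $[0,T]$ with modulus at most $j$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover the space. By Baire's theorem one of them contains a ball about $0$. On the corresponding neighbourhood every transform is bounded by $C\|f\|$.

Fix a small $\theta>0$ with $Te^{-i\theta}$ in this neighbourhood, and let $u=se^{i\theta}$. For large $s$, the points of $\Omega$ with $|uz|\le2$ have $|\arg z|\le\theta/2$. Thus $|1-uz|\ge\sin(\theta/2)$ on $\Omega$, and (1) gives $\|g_u\|\le C\sup_ns^n/M_n$.

The transform of $g_u$ is $\sum(tu)^n/\gamma_n$. It is holomorphic in $|t|<1/j$ for arbitrarily large $s$, so it is entire. Evaluating at $t=Te^{-i\theta}$ proves (12) for large $s$, and hence for all $s$. ◇

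**Corollary 1.** *For every $T>1$, some function satisfies all the hypotheses of [1, Theorem 5], yet $\sum a_nt^n/\mu(n)$ has no analytic continuation along $[0,T]$.*

*Proof.* The horn $W$ has zero opening [1, §3.3]. If there were no such function, (12) would give $F(Ts)\le CF(s)$ for all $s>0$. Then $F$ would grow polynomially on $\mathbb R_+$. This is impossible, since all its Taylor coefficients are positive. ◇

The uniqueness theorem of [1] is unaffected. The contour integral used there to define the transform for $t>1$ involves $f$ itself, and by Corollary 1 it is not in general the analytic continuation of the series.

One might hope for a better choice of method. Call an array $c_n(\lambda)$, $\lambda\in\mathbb N$, a *factor method*. It *sums $f$ at $x$* if $\sum_nc_n(\lambda)a_nx^n$ converges for each $\lambda$ and tends to $f(x)$ as $\lambda\to\infty$. The methods of Abel, Lindelöf and Mittag-Leffler are of this form, and so are all row-finite Toeplitz methods [15].

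Take $\psi=1/\ln_kw$ with $k\ge1$, and $m_n=m_n(1)$. For $R>r_0$ put
$$U=\{|w|>R,\ |\arg w|<\pi/2\},\qquad D=\psi(U),\qquad X_\rho=X\big(D,(\rho^nm_n)\big).$$
Thus $D$ is a region of type $(k,1)$ in the sense of [1]. Other values of $\eta$ follow by scaling.

**Theorem 4.**

*a) If $0<\rho<1$, there is a factor method that sums every $f\in X_\rho$ at every real point of $D$. It also sums every convergent Taylor series in its Mittag-Leffler star.*

*b) If $\rho=1$, then for no open interval $I\subset D$ does any factor method or any moment method sum every $f\in X_1$ at every $x\in I$.*

Theorem 2 does sum all of $X_1$, in a horn containing $D\cap\mathbb R$. It escapes b) because it acts on $a_n$ and $z$ separately, rather than on the products $a_nz^n$. For $\rho>1$ and $k=1$, uniqueness itself fails [1, Theorem 6].

We prove b) here and a) in the Appendix.

#### 3.3.1 Proof of Theorem 4b

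**i) Reduction to factor methods.** Suppose a moment method works. Then (12) holds for every $T$. At $s=1/\psi(r_n)$ its right side is at most $C_Te^{r_n}$, so $T^nm_n\le C_T\gamma_n$. Every transform is therefore entire and can be integrated termwise over $[0,\lambda]$. Hence the factor method $c_n(\lambda)=\gamma_n^{-1}\int_{[0,\lambda]}t^nd\chi$ also works.

**ii) Two bounds.** Suppose a factor method works. Put
$$G_\lambda(v)=\sum_nc_n(\lambda)v^n,\qquad \Lambda_{\lambda,x}f=\sum_nc_n(\lambda)a_nx^n .$$
By the Banach–Steinhaus theorem, each $\Lambda_{\lambda,x}$ is bounded and $\sup_\lambda\|\Lambda_{\lambda,x}\|<\infty$ for $x\in I$. This supremum is lower semicontinuous in $x$. By Baire's theorem it is bounded on some interval $[x_1,x_2]\subset I$ with $x_1<x_2$.

Fix $0<\delta<\min(1,R-r_0)$. Since $\Lambda_{\lambda,x}g_u=G_\lambda(xu)$, Lemma 2 gives, uniformly in $\lambda$,
$$\ln|G_\lambda(xu)|\le C\varrho(u)\qquad\big(x\in[x_1,x_2],\ 1/u\notin\psi(U_\delta)\big). \tag{13}$$

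Next choose $x_3\in I$ with $x_3>x_2$. For fixed $\lambda$, the functionals $f\mapsto c_n(\lambda)a_nx_3^n$ are pointwise bounded, hence uniformly bounded. Testing them on $g_{-s}$ gives $|c_n(\lambda)|(x_3s)^n\le C_\lambda e^{\varrho(s)}$. Multiplying by $(x_2/x_3)^n$ and summing, we see that $G_\lambda$ is entire and
$$\ln|G_\lambda(x_2u)|\le\varrho(u)+C_\lambda\qquad(u\in\mathbb C). \tag{14}$$

**iii) The uniform bound extends slightly into the horn.** Write $w=e^\zeta$, $\zeta=\xi+iy$, and
$$V_\lambda(\zeta)=\ln|G_\lambda(x_2/\psi(e^\zeta))| .$$
We claim that for some $\xi_0>\ln r_0$, uniformly in $\lambda$,
$$V_\lambda(\zeta)\le Ce^\xi\qquad(\xi\ge\xi_0,\ \pi/2-4/\xi\le|y|\le\pi). \tag{15}$$

Take $y>0$; the case $y<0$ is the same. Multiplying $1/\psi$ by $e^t$ moves $\zeta$ according to
$$d\zeta/dt=1/\varepsilon=\zeta\ln\zeta\cdots\ln_{k-1}\zeta .$$
For large $\xi$, the argument of the right side lies between $\arg\zeta$ and $k\arg\zeta$. So $y/\xi$ does not decrease along the motion. Stop at the point $\zeta'=\xi+4+iy'$. Both the elapsed time $t$ and $y'-y$ are $O(1/\xi)$, and
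$$y'\ge(\pi/2-4/\xi)(1+4/\xi)\ge\pi/2+1/\xi .$$
Thus, for large $\xi_0$, we have $e^{\zeta'}\in\Sigma\setminus U_\delta$ and $x_2e^{-t}\in[x_1,x_2]$. Since $x_2/\psi(e^\zeta)=x_2e^{-t}/\psi(e^{\zeta'})$, the claim follows from (13) and (4).

**iv) The maximum principle.** Let $Q$ be the half-strip $\{\xi>\ln r_0,\ |y|<\pi\}$ with the set in (15) removed. By (13) and (15), $V_\lambda\le Ce^\xi$ on $\partial Q$. Consider the harmonic function
$$h(\zeta)=\operatorname{Re}(\zeta^2e^\zeta)=|\zeta|^2e^\xi\cos(y+2\arg\zeta).$$
On $\overline Q\cap\{\xi>\xi_0\}$ we have $|y+2\arg\zeta|\le\pi/2-(4-\pi)/\xi$, and hence $h\ge\xi e^\xi/2$. On the rest of $\overline Q$, $h$ is bounded.

So the subharmonic function $V_\lambda-h$ is bounded above on $\partial Q$, uniformly in $\lambda$. By (14) it tends to $-\infty$ at infinity in $Q$. Therefore $V_\lambda\le h+C$ in $Q$.

Together with (13) and (15), this shows that the $G_\lambda$ are uniformly bounded on every compact subset of $\mathbb C$. A subsequence converges to an entire function. But the method sums $g_{-s}$, so $G_\lambda(v)\to1/(1-v)$ for all $v<0$. This is a contradiction. ◇

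## 4 Applications

### 4.1 Accuracy obtainable from finitely many coefficients

Let $\psi$ be any horn map, $c>r_0$ and $\sigma>0$. For $z=\psi(w)\in H_c$ define
$$\mathcal E_N=\inf_\Psi\ \sup_{\|f\|\le1}|f(z)-\Psi(a_0,\dots,a_{N-1})| .$$
The norm is that of $X(H_c,m(\sigma))$. The rule $\Psi$ is arbitrary, so nonlinear rules such as Padé approximation are allowed.

**Theorem 5.** *As $N\to\infty$,*
$$\mathcal E_N=N^{-\frac{2\sigma}\pi(\operatorname{Re}w-c)+o(1)} .$$

*Proof.* We start with the standard duality of optimal recovery [17]. Let $d$ be the norm of the functional $f\mapsto f(z)$ on the subspace $a_0=\dots=a_{N-1}=0$. Comparing $f$ with $-f$ gives $\mathcal E_N\ge d$. A norm-preserving extension of this functional differs from $f(z)$ by a linear form $\sum_{n<N}\ell_na_n$. This form is a rule with error $d$. So $\mathcal E_N=d$.

The harmonic measure $\omega$ of $\{\operatorname{Re}v>c\}$ at $w$ satisfies, as $r\to\infty$,
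$$\int\min(|v|,r)\,d\omega=\tfrac2\pi(\operatorname{Re}w-c)\ln r+O(1),\qquad\int_{|v|>r}\sqrt{r|v|}\,d\omega=O(1). \tag{16}$$

*Upper bound.* Let $\|f\|\le1$ and $a_0=\dots=a_{N-1}=0$. Then $f=R_n$ for all $n\le N$. By Lemma 1a and (5), $|f(\psi(v))|\le Ce^{-\tau\min(|v|,r_N)}$ for each $\tau<\sigma$. Subharmonicity and (16) give
$$\ln\mathcal E_N\le-\tfrac{2\tau}\pi(\operatorname{Re}w-c)\ln r_N+C .$$

*Lower bound.* The polynomial
$$P(u)=1-(1-zu)\sum_{n<N}\ell_nu^n$$
has degree at most $N$, and $P(1/z)=1$. Fix $c'\in(r_0,c)$ and $\tau>\sigma$. Applying the rule to $g_u$ and using Lemma 2, we get
$$|P(u)|\le C\mathcal E_N\,\varrho(u)^3e^{\sigma\varrho(u)}\qquad(1/u\notin H_{c'}). \tag{17}$$

On the circle $|u|=1/\psi(r_N)$, the excluded set has angular measure $O(\varepsilon(r_N))$ by (3) and (4). We use the Remez inequality [18]: a real trigonometric polynomial of degree $N$, bounded by $1$ outside a subset of the period of measure $s\le\pi/2$, is bounded by $e^{CNs}$ everywhere. Apply it to $|P|^2$. Since $N\varepsilon(r_N)=\sigma r_N$, we get $|P|\le\mathcal E_Ne^{Cr_N}$ on the whole circle. By the maximum principle,
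$$|P(u)|\le\mathcal E_Ne^{Cr_N}\max(1,|u|\psi(r_N))^N\qquad(u\in\mathbb C).$$
For $|v|\ge r_N$ and large $N$, (2), (4) and (5) give
$$N\ln\frac{\psi(r_N)}{|\psi(v)|}\le N\int_{r_N}^{2|v|}\varepsilon(t)\frac{dt}t\le C\sqrt{r_N|v|} .$$

Consider $\ln|P(1/\psi(v))|-\ln\mathcal E_N$ on the line $\operatorname{Re}v=c'$. It is at most $\tau|v|+C$ by (17), and at most $C\sqrt{r_N|v|}$ when $|v|\ge r_N$. In the half-plane it is subharmonic with at most logarithmic growth, so it is majorized by its Poisson integral. At $v=w$, formula (16) with $c'$ in place of $c$ yields
$$-\ln\mathcal E_N\le\tfrac{2\tau}\pi(\operatorname{Re}w-c')\ln r_N+C .$$
Since $\ln r_N\sim\ln N$, letting $\tau\to\sigma$ and $c'\to c$ in the two bounds finishes the proof. ◇

### 4.2 Nonlinear operations

Moroz treats products and asks whether the inverse of a $\mu_k$-summable function is again summable [1, §§3.5, 5]. For the horn classes, summed as in Theorem 2, the answer is yes.

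**Theorem 6.** *The space $X=X(H_c,m(\sigma))$ is an algebra with continuous multiplication. If $f\in X$ and $\inf|f|>0$, then $1/f\in X$.*

*Proof.* Write $m_n=m_n(\sigma)$. By definition, $m_N\ge m_{N-j}\psi(r_{N-j})^{-j}$. Hence for $j\le N/2$,
$$\frac{m_jm_{N-j}}{m_N}\le m_j\psi(r_{N-j})^j\le e^{-\sigma r_j}.$$
The middle term tends to zero as $N\to\infty$ for fixed $j\ge1$. By dominated convergence,
$$\delta_N=\sum_{0<j<N}\frac{m_jm_{N-j}}{m_N}\to0 .$$
If $g$ has coefficients $a_j'$, then
$$R_N[fg]=fR_N[g]+\sum_{j<N}a_j'z^jR_{N-j}[f].$$
This gives $\|fg\|\le C\|f\|\|g\|$.

Now take $g=1/f$, with the formal reciprocal series. The left side vanishes for $N\ge1$. So each $\beta_N=\sup|R_N[g]|/(m_N|z|^N)$ is finite, $|a_j'|\le\beta_jm_j$, and
$$\beta_N\inf|f|\le\|f\|\Big(|a_0'|+\delta_N\max_{j<N}\beta_j\Big).$$
Since $\delta_N\to0$, the sequence $\beta_N$ is bounded. ◇

## 5 Conclusion

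Nevanlinna's theorem holds, with its converse, in horns of arbitrary sharpness once the Borel transform is taken in the conformal variable. The Laplace integral then recovers the function throughout the horn.

For the horns of type $(k,\eta)$, the two properties sought in [1], summation in the horn and in the Mittag-Leffler star, can be combined in one method below the critical growth. At the critical growth the series still determines the function, but no moment method or factor method sums the class.

These results concern remainder bounds of slow growth, such as $(\ln_kn)^n$. They do not restore uniqueness for factorially divergent series in a horn.

## Appendix: Proof of Theorem 4a

Choose $\alpha\in(1/2,1)$, $\beta\in(\pi/2,\pi)$ and $\kappa$ with
$$1<\frac{2\beta}{\pi\alpha}<\kappa<\frac1\rho .$$

**i) The method.** The map $v=(\ln_kw)^{1/\alpha}$ sends $S=\{|w|>R,\ |\arg w|<\beta\}$ conformally onto a region $\mathcal T$, with inverse $w=e_k(v^\alpha)$. Fix $\beta'\in(\pi/2,\beta)$. Let $0\le\varphi\le1$ be smooth, with bounded gradient and support in $S$, and equal to $1$ for $|w|\ge2R$, $|\arg w|\le\beta'$. Put $\Phi(v)=\varphi(w)e^w$ on $\mathcal T$, and $\Phi=0$ elsewhere.

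Since $|dw/dv|\le C|w|^2$, we have $|\bar\partial\Phi|\le C|w|^2e^{-|w|/C}$. So $\bar\partial\Phi$ is bounded and integrable, and its Cauchy transform is bounded. Subtracting this transform from $\Phi$ gives an entire function $E=\Phi+O(1)$. It satisfies
$$|E(v)|\le C\exp e_k(|v|^\alpha),\qquad E(\lambda)\sim\exp e_k(\lambda^\alpha)\quad(\lambda\to+\infty),$$
and it is bounded outside every angle about $\mathbb R_+$. Hence
$$E(\lambda v)/E(\lambda)\to0\quad\text{locally uniformly in }\mathbb C\setminus[1,\infty). \tag{18}$$

Following Mittag-Leffler's scheme [16], define for large $\lambda$
$$G_\lambda(v)=\sum_nc_n(\lambda)v^n=\frac{1-E(\lambda v)/E(\lambda)}{1-v}.$$
These functions are entire and tend to $1/(1-v)$ locally uniformly off $[1,\infty)$. By Cauchy's formula, any such family sums Taylor series in their Mittag-Leffler star [15].

**ii) A bound outside the horn.** Let $x\in D$ be real. Choose $c$ with $R<c<e_k(1/x)$, and put $\Pi=\{\ln_kw:\operatorname{Re}w\ge c\}$. The interior of $\Pi$ contains $[1/x,\infty)$. We claim that
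$$\sup_{t>0}|E(tu)|\le C\exp e_k(\kappa|u|)\qquad(u\notin\operatorname{int}\Pi,\ |u|\text{ large}). \tag{19}$$

Put $\vartheta(s)=\varepsilon(e_k(s))$. By Example 1, $s\vartheta(s)$ is nonincreasing. By (3) and (4),
$$\arg\ln_kw=(1+o(1))\,\vartheta(|\ln_kw|)\arg w .$$
The circular arc from $|u|$ to $u$ meets $\partial\Pi$, so $|\arg u|\ge(\pi/2-o(1))\vartheta(|u|)$.

Suppose $tu\in\mathcal T$ and $s=|tu|^\alpha\ge|u|$. Then
$$\alpha|\arg u|\le(\beta+o(1))\vartheta(s)\le(\beta+o(1))\vartheta(|u|)\,|u|/s .$$
Thus $|tu|^\alpha\le\kappa|u|$ whenever $tu\in\mathcal T$ and $|u|$ is large. Since $E$ is bounded off $\mathcal T$, this proves (19).

**iii) Summation.** Let $f\in X_\rho$, and put $s_n=\rho\ln_kr_n$ with $r_n=r_n(1)$. Increasing $\rho$ slightly while keeping $\kappa\rho<1$, we may assume that no $s_n$ equals $1/x$. This does not change the method.

Use the notation of Lemma 4 with $t_n=s_n$. Let the complex measure $\nu$ be the sum over $n$ of
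$$a_nu^{-n}\frac{du}{2\pi iu}\ \text{ on }\{|u|=s_n\}\setminus\Pi,\qquad R_n(1/u)\frac{du}{2\pi iu}\ \text{ on }L_n .$$
For $|u|\ge s_n$, both $a_nu^{-n}$ and (in $\Pi$) $R_{n+1}(1/u)$ are $O(e^{-r_n})$. So the $n$-th pieces have total variation $O(r_ne^{-r_n})$, and they lie in $|u|\le s_n$. Since $e_k(\kappa s_n)=o(r_n)$,
$$\int\exp e_k(\kappa|u|)\,d|\nu|(u)<\infty. \tag{20}$$

Write $c_n(\lambda)x^n$ as a Cauchy integral of $G_\lambda(xu)$ over $|u|=s_n$, and apply Lemma 4 to $F_n=R_n(1/u)G_\lambda(xu)/u$. Because $\alpha<1$, we have $|G_\lambda(xu)|\le C_\lambda\exp e_k(\kappa|u|)$, so the last term tends to zero. This gives
$$\sum_nc_n(\lambda)a_nx^n=\int G_\lambda(xu)\,d\nu(u).$$

Repeat the computation with $1/(1-xu)$ in place of $G_\lambda(xu)$. Let $N$ be the first index with $s_N>1/x$. The circles now give $\sum_{n<N}a_nx^n$. The pole at $u=1/x$ adds the residue $-R_N(x)$ to the right side. Hence $f(x)=\int(1-xu)^{-1}d\nu(u)$. Subtracting,
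$$f(x)-\sum_nc_n(\lambda)a_nx^n=\int\frac{E(\lambda xu)}{E(\lambda)}\,\frac{d\nu(u)}{1-xu}.$$

The support of $\nu$ avoids the interior of $\Pi$, and so avoids $[1/x,\infty)$. The part of the integral in a large fixed disc tends to zero by (18). The remaining part is $O(1/|E(\lambda)|)$ by (19) and (20). ◇
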